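\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\rHHH}{\overline{\mathrm{HHH}}}
\newcommand{\KhR}{\mathsf{KhR}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\bV}{{\textstyle\bigwedge}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ev}{\mathrm{ev}}
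\newcommand{\rH}{\mathrm{H}}
\newcommand{\del}{\partial}

\begin{document}

\title{Annular Evaluation and Reduced HOMFLYPT Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Queffelec, Rose and Sartori obtained $\sln$, HOMFLYPT and $\gl_{-n}$ link homology from a single construction, annular evaluation. We show that, under a mild finiteness hypothesis, it produces no other graded link invariants, and we determine the third theory on knots. The $\gl_{-n}$ (or symmetric) homology of any knot is its reduced HOMFLYPT homology tensored with $\C[t]/t^n$. This proves a conjecture of Marino. In every color, the $\gl_{-1}$ homology of a knot is its reduced colored HOMFLYPT homology. We also consider the conjecture that the spectral sequence from HOMFLYPT to $\gl_{-n}$ homology collapses at its second page. It holds for knots of color one or two, but fails, for every $n$, for a three-component link with eight crossings.
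\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $\sln$ and HOMFLYPT link homologies of Khovanov and Rozansky \cite{KR1,KR2} have been rebuilt many times, and nearly every new construction has returned the same groups. A notable exception is \emph{$\gl_{-n}$ homology} $\cH_{-n}$, also called symmetric Khovanov--Rozansky homology, which arose in work of Cautis \cite{Cau}, Queffelec--Rose--Sartori \cite{QRS} and Robert--Wagner \cite{RobW}. Queffelec, Rose and Sartori place all three theories in one framework. To a graded super vector space $\cV$ with an endomorphism $T$ they attach an invariant of annular braid closures. Their main theorems show that three kinds of input give invariants of links in $S^3$, namely $\KhR_n$, $\HHH$ and $\cH_{-n}$, and that the last differs from the first although it categorifies the same polynomial. Two questions remain. Are there other such inputs? And what is the third invariant?

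We answer the first question in the negative, and the second for all knots. Writing $\rHHH$ for reduced HOMFLYPT homology and $\cK^k$ for the knot $\cK$ with color $k$, we prove that
\begin{equation}\label{eq:intro}
\cH_{-n}(\cK)\cong \rHHH(\cK)\big|_{a=q^n}\otimes q^{1-n}\C[t]/t^n
\qquad\text{and}\qquad
\cH_{-1}(\cK^k)\cong \rHHH(\cK^k)\big|_{a=q}
\end{equation}
as bigraded vector spaces, for all $n,k\geq 1$. Thus the finite-dimensional complex that defines $\cH_{-1}$ computes HOMFLYPT homology, with one grading collapsed. The equality of total ranks in the first formula was conjectured by Marino \cite[Conjecture 1.2 and the sentence after it]{Mar}, who checked the case $n=1$ by computer for small knots. The relation previously proved between these theories is a spectral sequence $\HHH\Rightarrow\cH_{-n}$ \cite{QRS,RobW}, conjectured in \cite[Remark 6.2]{QRS} to collapse at its second page. We prove this for knots of color at most two, and disprove it for links.

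\subsection{The uncolored case}

The reason for \eqref{eq:intro} is easiest to see without colors, so we outline that case first. Let $\beta$ be a braid on $m$ strands whose closure is a knot. The complex $(C,\del)$ computing HOMFLYPT homology carries commuting even operators $x_1,\dots,x_m$ and anticommuting odd operators $\iota_1,\dots,\iota_m$, and $\cH_{-n}$ is the homology of
\[
\del+x_1^n\iota_1+\dots+x_m^n\iota_m .
\]
A dot can be slid along the knot, so $x_1^n-x_s^n=\del\eta_s+\eta_s\del$ for some homotopy $\eta_s$. Since $\iota_s^2=0$, conjugation by $1+\eta_s\iota_s$ replaces $x_s^n$ by $x_1^n$ and creates no further terms. The differential becomes
\[
\del+x_1^n(\iota_1+\dots+\iota_m).
\]
Now $\HHH(\cK)\cong\rHHH(\cK)\otimes\HHH(\text{unknot})$, and the second term involves only the unknot factor. It cuts this factor down to $\C[t]/t^n$ and leaves $\rHHH(\cK)$ alone.

\subsection{The general story, and the plan of the paper}

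For a knot of color $k$, the same conjugation leaves a Koszul complex on $k$ power sums. For a link it leaves one term for each component, and these terms can combine into a higher differential.

In Section \ref{sec:basics} we fix conventions and state the results that we quote. In Section \ref{sec:main} we state our three theorems and prove the first, which classifies the pairs $(\cV,T)$ that give link invariants. Section \ref{sec:operators} studies operators on Hochschild homology, and Section \ref{sec:knots} uses them to compute $\cH_{-n}$ for colored knots. Section \ref{sec:diff} treats the spectral sequence, and Section \ref{sec:examples} compares our formulas with known examples.

\begin{remark}
Several ingredients come from earlier work. Dot-sliding homotopies, and the splitting of the unknot factor for uncolored knots, appear in Rasmussen's paper \cite{Ras}. The colored homotopies are due to Rose and Wedrich \cite{RoseW}. Our conjugation is in the spirit of the passage from one deformation parameter per strand to one per component in \cite{GH,HRW}. Lemma \ref{lem:image} adapts Gorsky and Hogancamp's method of bounding the image of a link splitting map one pair of strands at a time \cite{GH}.
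\end{remark}

\section{Notation and background}\label{sec:basics}

We work over $\C$. Powers of $q$, $a$ and $h$ denote grading shifts, the last being homological, and $\Pi$ is the parity shift. The notation $|_{a=q^n}$ means that the $q$- and $a$-gradings are replaced by $\deg_q+n\deg_a$. We write $A_k=\C[x_1,\dots,x_k]^{\mathfrak S_k}$, with $\deg_q x_i=2$. Its ideal of positive-degree elements is $\fm$, and $p_j\in A_k$ is the $j$th power sum. A colored braid $\beta$ is always assumed to have matching colors at its two ends. Its closure is $\widehat\beta$ in the thickened annulus and $\cL_\beta$ in $S^3$.

\subsection{Annular evaluation}\label{sec:annular}

Let $\cV$ be a graded super vector space with an even endomorphism $T$ of degree two. Equivalently, $\cV$ is a graded super $\C[t]$-module. By \cite[Theorem 3.2]{QRS}, which builds on \cite{QR}, every bounded complex of annular webs is homotopy equivalent to a complex of concentric labeled circles. By \cite[Proposition 3.7]{QRS}, there is a monoidal functor that sends a $k$-labeled circle to $\Sym^k\cV$ and a dot to $T$. Applying it to the complex of $\widehat\beta$ and taking homology gives an annular link invariant $\cH_\cV(\widehat\beta)$. Set
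\[
\cV_n=q^{1-n}\C[t]/t^n,\qquad \cV_\infty=qa^{-1}\C[t,\theta]/\theta^2,
\]
where $\theta$ is odd and has $(q,a)$-degree $(0,2)$.

\begin{theorem}[{\cite[Remark 3.8, Theorems 3.9 and 3.10]{QRS}}]\label{thm:QRS}
For $\cV=\Pi\cV_n$, $\cV_\infty$ and $\cV_n$, the homology $\cH_\cV(\widehat\beta)$ is, up to overall shifts, an invariant of the colored link $\cL_\beta$. The first two invariants are $\KhR_n$ and $\HHH$. The third, suitably shifted, is by definition $\cH_{-n}$.
\end{theorem}

\subsection{Soergel bimodules and Cautis's differential}\label{sec:soergel}

Let $\beta$ have $m$ strands, with colors $k_1,\dots,k_m$ at its ends, and put $N=\sum k_s$. Divide $x_1,\dots,x_N$ into alphabets $\X_1,\dots,\X_m$ of these sizes. Let $R$ be the ring of polynomials that are symmetric in each alphabet. It is freely generated by the $p_j(\X_s)$ with $1\le j\le k_s$. The braid determines a bounded complex $F_\beta$ of singular Bott--Samelson $R$-bimodules, its Rickard complex, for which we use the conventions of \cite[Section 5.2]{QRS}. These bimodules are free on either side, and the left and right actions of $A_N\subset R$ on them agree.

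The Hochschild homology $\HH_\bullet(B)$ of a bimodule $B$ is the homology of the Koszul complex
\begin{equation}\label{eq:koszul}
\bV(\theta_{s,j})\otimes B,\qquad \kappa=\sum_{s,j}\big(p_j(\X_s)-p_j(\X_s')\big)\,\iota_{s,j}.
\end{equation}
Here primes denote the right action, $\iota_{s,j}=\del/\del\theta_{s,j}$, and $\theta_{s,j}$ has Hochschild degree one and $(q,a)$-degree $(2j-2,2)$. The two actions of $R$ agree on $\HH_\bullet(B)$, and the $\iota_{s,j}$ descend to it. Applying $\HH_\bullet$ termwise gives the complex
\[
C(\beta)=a^{w-N}q^{N+W-w}\,\HH_\bullet(F_\beta),
\]
with differential $\del$ and homology $\HHH(\cL_\beta)$ \cite{Kh,WW}. Here $w$ and $W$ are the signed counts of the crossings whose two strands have the same color $k$, with weights $k$ and $k^2$ respectively.

We use the Koszul sign rule. Hence the $\iota_{s,j}$ anticommute with each other, and with every operator induced by a bimodule endomorphism of $F_\beta$ of odd degree. In particular they anticommute with $\del$. We take the $h$-degree on $C(\beta)$ to be the degree in $F_\beta$ minus the Hochschild degree, so that $\theta\in\cV_\infty$ has $h$-degree $-1$.

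Cautis's differential \cite[Section 6]{Cau} is contraction with the vector field $\sum_i x_i^n\,\del/\del x_i$. This vector field sends $p_j$ to $jp_{n+j-1}$, so the differential is
\begin{equation}\label{eq:delta}
\delta_n=\sum_{s,j} j\,p_{n+j-1}(\X_s)\,\iota_{s,j}.
\end{equation}
It has $h$-degree one and preserves $\deg_q+n\deg_a$.

\begin{proposition}[{\cite[Sections 5.3 and 6.1]{QRS}}; see also \cite{RobW}]\label{prop:cautis}
The homology of $(C(\beta)|_{a=q^n},\del+\delta_n)$ is $\cH_{-n}(\cL_\beta)$. The filtration by Hochschild degree gives the spectral sequence of \cite[Proposition 6.1]{QRS}, which has $E_1=\HHH(\cL_\beta)$ and first differential induced by $\delta_n$.
\end{proposition}

\begin{proposition}[{Dot sliding \cite[Proposition 5.7]{RoseW}}; see also \cite{HRW}]\label{prop:slide}
Let $f\in A_k$. The actions of $f$ at the two ends of a $k$-colored strand of $\beta$ are homotopic as endomorphisms of the complex of bimodules $F_\beta$.
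\end{proposition}

\subsection{Reduced homology}\label{sec:reduced}

Suppose that $\cL_\beta=\cK^k$ is a knot, so that all $k_s$ equal $k$. We let $A_k$ act on bimodules from the left, through $\X_1$. Let $\HH'_\bullet(B)$ be the homology of the subcomplex of \eqref{eq:koszul} that uses only the $\theta_{s,j}$ with $s\geq2$. Put
\[
C'(\beta)=a^{w-N+k}q^{N-k+W-w}\,\HH'_\bullet(F_\beta),
\]
and define $\overline C(\beta)$ by the same formula with $F_\beta/\fm F_\beta$ in place of $F_\beta$. In other words, we leave the first strand open and set its alphabet to zero. The homology of $\overline C(\beta)$ is the \emph{reduced HOMFLYPT homology} $\rHHH(\cK^k)$. It is studied, with other grading conventions, in \cite{Ras} for $k=1$ and in \cite{Wed,Con} for general $k$.

\section{Link invariants from annular evaluation}\label{sec:main}

\subsection{The main results}

We begin with a converse to Theorem \ref{thm:QRS}. Say that $\cV$ has \emph{finite type} if its $q$-grading is bounded below and its graded pieces are finite-dimensional. All three inputs in Theorem \ref{thm:QRS} have finite type.

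\begin{theorem}\label{thm:classification}
Let $\cV\neq0$ be a graded super $\C[t]$-module of finite type. The following are equivalent.
\begin{enumerate}
\item[(i)] Up to overall shifts, $\cH_\cV(\widehat\beta)$ depends only on the colored link $\cL_\beta\subset S^3$.
\item[(ii)] Up to overall shifts, $\cH_\cV$ takes the same value on the closures of the uncolored braids $1\in \mathrm{Br}_1$ and $\sigma_1,\sigma_1^{-1}\in \mathrm{Br}_2$.
\item[(iii)] For some $i,j\in\Z$ and $n\geq1$, the module $\cV$ is isomorphic to
\[
\Pi q^i\cV_n,\qquad q^i\C[t]\oplus\Pi q^j\C[t],\qquad\text{or}\qquad q^i\cV_n .
\]
\end{enumerate}
The resulting invariants are $\KhR_n$, a regrading of $\HHH$, and $\cH_{-n}$, respectively.
\end{theorem}

In particular, for $m,n>0$ no grading and no endomorphism of $\C^{m|n}$ turns the annular $\gl_{m|n}$ theory of \cite[Remark 5.11]{QRS} into an invariant of links in $S^3$.

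Our main theorem expresses the third invariant in terms of the second. Note that $\Sym^k\cV$ is a module over $A_k$.

\begin{theorem}\label{thm:knots}
Let $\cK$ be a knot and $k\geq1$. There is a homogeneous $A_k$-linear differential $D$ on $\rHHH(\cK^k)\otimes A_k$, with matrix entries in $\fm$, such that
\begin{align*}
\HHH(\cK^k)&\cong \rH^\bullet\big(\rHHH(\cK^k)\otimes\Sym^k\cV_\infty,\,D\big),\\
\cH_{-n}(\cK^k)&\cong \rH^\bullet\big(\rHHH(\cK^k)|_{a=q^n}\otimes\Sym^k\cV_n,\,D\big)\quad\text{for all } n\geq1 .
\end{align*}
For $k=1$ we have $D=0$. In particular, there are isomorphisms of bigraded vector spaces:
\begin{itemize}
\item $\cH_{-n}(\cK)\cong\rHHH(\cK)|_{a=q^n}\otimes\cV_n$ for every $n\geq1$;
\item $\cH_{-1}(\cK^k)\cong\rHHH(\cK^k)|_{a=q}$ for every $k\geq1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:ss}
Let $n\geq1$, and consider the spectral sequence $\HHH(\cL)\Rightarrow\cH_{-n}(\cL)$.
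\begin{itemize}
\item If $\cL$ is a knot of color $1$ or $2$, then $E_2=E_\infty$.
\item If $\cL$ is the uncolored three-component link obtained by closing $\sigma_1^2\sigma_2^3\sigma_1^2\sigma_2^{-1}$, then the differential on $E_2$ is nonzero.
\end{itemize}
\end{theorem}

We prove Theorem \ref{thm:knots} in Section \ref{sec:knots} and Theorem \ref{thm:ss} in Section \ref{sec:diff}.

\subsection{The second Markov move}

\begin{proof}[Proof (of Theorem \ref{thm:classification})]
Clearly (i) implies (ii). Shifting $\cV$ by $q^i$ shifts $\cH_\cV(\widehat\beta)$ by $q^{iN}$. Up to such a shift, the middle module in (iii) is obtained from $\cV_\infty$ by giving $\theta$ the $q$-degree $j-i$ and forgetting the $a$-grading. So Theorem \ref{thm:QRS} shows that (iii) implies (i), and identifies the invariants.

Assume (ii). Let $\tau$ be the signed flip of $\cV\otimes\cV$, and let $L=T\otimes1-1\otimes T$, which anticommutes with $\tau$. We omit $q$-shifts from the complexes below. By \cite[Section 7.1]{QRS}, the complex of $\widehat{\sigma_1}$ is
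\[
\cV\otimes\cV\longrightarrow \Sym^2\cV\oplus\Sym^2\cV,
\]
with components $1+\tau$ and $(1+\tau)(T\otimes1)$. The complex of the inverse crossing is its reflection, whose components are the inclusion and the inclusion followed by $T\otimes 1$. Cancelling a copy of $\Sym^2\cV$ in each leaves
\[
C_+(\cV)=\big(\bV^2\cV\xrightarrow{L}\Sym^2\cV\big),\qquad
C_-(\cV)=\big(\Sym^2\cV\xrightarrow{L}\bV^2\cV\big).
\]
These are the two-strand Coxeter complexes of \cite{GW}. By (ii), each has homology in a single homological degree, and that homology is a shift of $\cV$.

A graded $\C[t]$-module of finite type is a direct sum of cyclic modules \cite{Webb}. We apply this to the even and odd parts of $\cV$.

Suppose first that $\cV=U\oplus U'$, where $U$ is a shift of $\C[t]/t^n$ of either parity. Then
\[
C_\pm(\cV)\cong C_\pm(U)\oplus C_\pm(U')\oplus\big(U\otimes U'\xrightarrow{L}U\otimes U'\big).
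\]
The dimensions of $\Sym^2U$ and $\bV^2U$ differ by $n$, so the differential of one of $C_\pm(U)$ has a nonzero kernel. For that choice of sign, the differential of $C_\pm(\cV)$ must be surjective. The cokernel of the last summand is $U\otimes_{\C[t]}U'$, a shift of $U'/t^nU'$. Since $U'$ is bounded below, $U'=0$.

Otherwise $\cV=\C[t]\otimes M$ is free. Then $L$ is injective on $\cV\otimes\cV$, with cokernel $\C[t]\otimes M\otimes M$. The homologies of $C_+$ and $C_-$ are therefore $\C[t]\otimes\Sym^2M$ and $\C[t]\otimes\bV^2M$. Let $\chi\in\Z((q))$ be the graded dimension of $M$, ignoring parity. By (ii), $\Sym^2M$ and $\bV^2M$ have graded dimensions $q^c\chi$ and $q^{c'}\chi$ for some $c,c'$. Adding gives $\chi^2=(q^c+q^{c'})\chi$. Hence $\dim M=2$, and then $\dim\Sym^2M=2$. If $M$ has dimension $2|0$, $1|1$ or $0|2$, then $\Sym^2M$ has dimension $3$, $2$ or $1$. So $M$ has dimension $1|1$.
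\end{proof}

\section{Operators on Hochschild homology}\label{sec:operators}

Throughout this section $\beta$ has $m$ strands and closes to the colored knot $\cK^k$. We write $C$, $C'$ and $\overline C$ for its three complexes, and we set
\[
I_j=\sum_{s=1}^m\iota_{s,j},\qquad \omega_j=\sum_{s=1}^m\theta_{s,j}\qquad(1\le j\le k).
\]

\subsection{Moving the differential to one strand}

\begin{proposition}\label{prop:gauge}
Let $\delta_n'=\sum_{j=1}^k j\,p_{n+j-1}(\X_1)\,I_j$. There is an isomorphism of bigraded complexes
\[
(C|_{a=q^n},\ \del+\delta_n')\ \cong\ (C|_{a=q^n},\ \del+\delta_n)
\]
which, together with its inverse, preserves the filtration by Hochschild degree.
\end{proposition}

\begin{proof}
The permutation underlying $\beta$ is an $m$-cycle, and the left and right actions of $R$ on $C$ agree. Applying Proposition \ref{prop:slide} repeatedly, we find for each pair $(s,j)$ a homogeneous operator $\eta$ on $C$, induced by a bimodule endomorphism of $F_\beta$ of degree $-1$, such that
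\[
\del\eta+\eta\del=\varepsilon,\qquad \varepsilon:=j\,p_{n+j-1}(\X_1)-j\,p_{n+j-1}(\X_s).
\]
Write $\iota=\iota_{s,j}$ and $G=1+\eta\iota$. Since $\eta$ anticommutes with $\iota$ and $\iota^2=0$, the map $G$ has inverse $1-\eta\iota$. The operator $\eta\iota$ commutes with $R$ and with every $\iota_{s',j'}$, and $\del\eta\iota-\eta\iota\del=\varepsilon\iota$. So for any differential of the form $d=\del+\sum f_{s',j'}\iota_{s',j'}$ with $f_{s',j'}\in R$, we have
\[
dG=Gd+\varepsilon\iota=G(d+\varepsilon\iota).
\]
The second equality uses $\iota^2=0$ again. Thus conjugation by $G$ replaces $\X_s$ by $\X_1$ in the $(s,j)$ term of \eqref{eq:delta}, and changes nothing else. We do this for each pair in turn. Each $\eta\iota$ has $h$-degree zero and $(q,a)$-degree $(2n,-2)$, and lowers the Hochschild degree by one. This gives the claims about gradings and filtrations.
\end{proof}

\subsection{Splitting off the odd variables}

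\begin{proposition}\label{prop:clifford}
There is an isomorphism of complexes of graded $R$-modules
\[
(C,\del)\cong q^ka^{-k}\,\bV(\omega_1,\dots,\omega_k)\otimes (C',\del)
\]
under which $I_j$ acts as $m\,\del/\del\omega_j$ on the first factor.
\end{proposition}

\begin{proof}
Let $\omega_j$ act on \eqref{eq:koszul} by left multiplication. On a Bott--Samelson bimodule,
\[
\kappa\omega_j+\omega_j\kappa=\sum_s\big(p_j(\X_s)-p_j(\X_s')\big)=0,
\]
because $\sum_sp_j(\X_s)\in A_N$. We also have $\bV(\theta_{s,j})=\bV(\omega_j)\otimes\bV(\theta_{s,j}:s\geq2)$. It follows that $\HH_\bullet(B)\cong\bV(\omega_j)\otimes\HH'_\bullet(B)$, naturally in $B$. In particular
\begin{equation}\label{eq:quotient}
C\Big/\sum_j\omega_jC\ \cong\ q^ka^{-k}\,C' .
\end{equation}
To control the $I_j$ we use a different splitting. The operators $\omega_j$ and $I_j/m$ on $C$ are $R$-linear and anticommute with $\del$. Each family anticommutes among itself, and $I_i\omega_j+\omega_jI_i$ equals $m$ if $i=j$ and $0$ otherwise. These are the relations of the Clifford algebra $\mathrm{End}(\bV(\omega_1,\dots,\omega_k))$. Hence, for the subcomplex $C_0=\bigcap_j\ker I_j$, the action map $\bV(\omega_j)\otimes C_0\to C$ is an isomorphism, and it identifies $I_j/m$ with $\del/\del\omega_j$. The subcomplex $C_0$ then maps isomorphically onto the quotient \eqref{eq:quotient}.
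\end{proof}

\subsection{Freeness}

The next two lemmas are standard in the uncolored case \cite{Ras}. We include proofs that apply in every color.

\begin{lemma}\label{lem:free}
The terms of $C'$ are graded free $A_k$-modules, and $\overline C\cong C'/\fm C'$.
\end{lemma}

\begin{proof}
Let $B$ be the bimodule of a web occurring in $F_\beta$. The annular closure of this web is homotopy equivalent to a complex of concentric circles. It is therefore a retract of the degree zero term of that complex (compare \cite{GW}). Hochschild homology is a functor on annular webs \cite[Section 5.2]{QRS}. So $\HH_\bullet(B)$ is a retract of a finite sum of shifts of spaces $R_1\otimes\bV(\C^N)$, where each $R_1$ is a ring of partially symmetric polynomials in $N$ variables.

The maps involved are induced by bimodule maps and by the natural isomorphisms $\HH_\bullet(B'\otimes B'')\cong\HH_\bullet(B''\otimes B')$. They are $A_N$-linear, since $A_N$ acts centrally on Bott--Samelson bimodules. Each $R_1$ is free over $A_N$, so $\HH_\bullet(B)$ is graded projective, hence free, over $A_N$. As a finitely generated graded $R$-module it then has depth $N=\dim R$, and it is free by the Auslander--Buchsbaum formula. Its summand $\HH'_\bullet(B)$ is therefore free over $R$, and so over $A_k$.

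The Koszul complex defining $\HH'_\bullet(B)$ is thus a bounded complex of free $A_k$-modules with free homology. Such a complex splits, so $\HH'_\bullet(B/\fm B)=\HH'_\bullet(B)/\fm\HH'_\bullet(B)$.
\end{proof}

\begin{lemma}\label{lem:translation}
The homology $\rH^\bullet(C')$ is free over $\C[p_1]\subset A_k$.
\end{lemma}

\begin{proof}
Let $z=(x_1+\dots+x_N)/N$. Every ring $R_1$ of partially symmetric polynomials is $\C[z]\otimes R_1^\circ$, where $R_1^\circ$ consists of its translation-invariant elements. Bott--Samelson bimodules factor in the same way. The differentials of $F_\beta$ are built from inclusions of such rings, multiplications, divided difference traces, and the comultiplications dual to these traces. Divided differences are $\C[z]$-linear and preserve translation invariance, so $F_\beta=\C[z]\otimes F_\beta^\circ$ for a complex $F_\beta^\circ$ of $R^\circ$-bimodules. By the K\"unneth formula, $\rH^\bullet(C)$ is free over $\C[z]$.

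By Proposition \ref{prop:slide}, all the $p_1(\X_s)$ act equally on $\rH^\bullet(C)$, so $p_1(\X_1)$ acts as $kz$. Finally, $\rH^\bullet(C')$ is, up to a shift, a graded summand of $\rH^\bullet(C)$ by Proposition \ref{prop:clifford}. It is bounded below, so it is free.
\end{proof}

\section{Knot homologies}\label{sec:knots}

\subsection{The $\gl_{-n}$ homology of a colored knot}

We first recall a presentation of the homology of the colored unknot.

\begin{lemma}\label{lem:regular}
The sequence $p_n,\dots,p_{n+k-1}$ is regular in $A_k$, and
\[
q^{k(1-n)}A_k/(p_n,\dots,p_{n+k-1})\cong\Sym^k\cV_n .
\]
\end{lemma}

\begin{proof}
Consider a common zero in $\C^k$, and let its distinct nonzero coordinates be $y_1,\dots,y_r$, with multiplicities $m_1,\dots,m_r$. Then $\sum_i(m_iy_i^n)y_i^j=0$ for $0\le j<k$. By the Vandermonde determinant, $r=0$. So the sequence is regular, and the quotient has dimension $\prod_{j=1}^k(n+j-1)/j=\binom{n+k-1}{k}$. It surjects onto $(\C[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n))^{\mathfrak S_k}$, which has the same dimension.
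\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:knots})]
By Propositions \ref{prop:cautis}, \ref{prop:gauge} and \ref{prop:clifford}, $\cH_{-n}(\cK^k)$ is the homology of
\begin{equation}\label{eq:model}
\Big(q^ka^{-k}\,\bV(\omega_1,\dots,\omega_k)\otimes C',\quad \del+m\sum_{j=1}^k j\,p_{n+j-1}\,\frac{\del}{\del\omega_j}\Big)\Big|_{a=q^n}.
\end{equation}
This is the tensor product over $A_k$ of $C'$ with a Koszul complex, and the latter resolves $\Sym^k\cV_n$ by Lemma \ref{lem:regular}. Since $C'$ is a bounded complex of free modules, we obtain
\begin{equation}\label{eq:basechange}
\cH_{-n}(\cK^k)\cong\rH^\bullet\big(C'|_{a=q^n}\otimes_{A_k}\Sym^k\cV_n\big).
\end{equation}
The symmetric differential forms in $k$ variables are freely generated by the $p_j$ and $dp_j$, so $\Sym^k\cV_\infty\cong q^ka^{-k}A_k\otimes\bV(\omega_1,\dots,\omega_k)$. Proposition \ref{prop:clifford} therefore also gives
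\begin{equation}\label{eq:basechange2}
\HHH(\cK^k)\cong\rH^\bullet\big(C'\otimes_{A_k}\Sym^k\cV_\infty\big).
\end{equation}

It remains to replace $C'$ by a minimal complex. Using Lemma \ref{lem:free}, write $C'=\overline C\otimes A_k$ as a graded module. Its differential is that of $\overline C$ plus a term with entries in $\fm$. This term strictly lowers the $q$-degree of the first factor, which is bounded below. So the homological perturbation lemma applies to a homogeneous deformation retraction of $\overline C$ onto its homology. It gives an $A_k$-linear homotopy equivalence
\[
C'\simeq\big(\rHHH(\cK^k)\otimes A_k,\,D\big),
\]
where $D$ has entries in $\fm$. Substituting into \eqref{eq:basechange} and \eqref{eq:basechange2} proves the two displayed formulas of the theorem.

If $k=1$, then $\rH^\bullet(C')$ is free over $A_1$ by Lemma \ref{lem:translation}. So $C'$ is homotopy equivalent over $A_1$ to its homology. Reducing modulo $\fm$ identifies this homology with $\rHHH(\cK)\otimes A_1$, and we may take $D=0$. If $n=1$, then $\Sym^k\cV_1=A_k/\fm$, on which the entries of $D$ vanish.
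\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:ranks}
Let $\cK$ be a knot and $n,k\geq1$.
\begin{enumerate}
\item[(i)] We have $\dim\cH_{-n}(\cK)=n\dim\rHHH(\cK)$, as conjectured by Marino.
\item[(ii)] The triply graded space $\rHHH(\cK)$ is determined by the bigraded spaces $\cH_{-n}(\cK)$ for any infinite set of values of $n$.
\item[(iii)] We have $\dim\cH_{-n}(\cK)\geq\dim\KhR_n(\cK)$. Moreover, $\dim\cH_{-n}(\cK)=n$ only for the unknot.
\item[(iv)] We have $\dim\cH_{-n}(\cK^k)\le\binom{n+k-1}{k}\dim\cH_{-1}(\cK^k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (iv) are immediate from Theorem \ref{thm:knots}. For (ii), a Laurent polynomial in $a,q,h$ is determined by infinitely many of its specializations $a=q^n$.

For (iii), Rasmussen's spectral sequences \cite{Ras} show that $\dim\rHHH(\cK)$ is at least the dimension of reduced $\mathfrak{sl}_r$ homology, for every $r\geq1$. The unreduced $\sln$ complex is filtered by $n$ copies of the reduced one, so (i) gives the inequality. If $\dim\rHHH(\cK)=1$, then reduced Khovanov homology has rank one, and $\cK$ is the unknot by \cite{KM}.
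\end{proof}

\begin{remark}
It is asked in \cite[Remark 5.8]{QRS} how $\cH_{-n}$ relates to a predicted reduced $\gl_{-n}$ theory, which should be isomorphic to reduced $\sln$ homology. By Theorem \ref{thm:knots}, removing the unknot factor from $\cH_{-n}(\cK)$ leaves $\rHHH(\cK)$ for every $n$. This is the first page of Rasmussen's spectral sequence to reduced $\sln$ homology, rather than its limit.
\end{remark}

\section{Higher differentials}\label{sec:diff}

\subsection{Collapse for knots}

\begin{proof}[Proof (of the first part of Theorem \ref{thm:ss})]
By Proposition \ref{prop:gauge}, we may compute the spectral sequence from \eqref{eq:model}. That complex is a direct sum over the Hochschild degrees of $C'$. On each summand the filtration is, up to a shift, the filtration by degree in the $\omega_j$. So $E_2$ is the Koszul homology of $p_n,\dots,p_{n+k-1}$ acting on $\rH^\bullet(C')$, and $d_r$ lowers the Koszul degree by $r$.

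The Koszul homology in degree $k$ consists of the elements killed by $(p_n,\dots,p_{n+k-1})$. This ideal contains a power of $p_1$ by Lemma \ref{lem:regular}, so that homology vanishes by Lemma \ref{lem:translation}. For $k\le2$, the page $E_2$ is therefore concentrated in Koszul degrees $0$ and $1$, and $d_r=0$ for $r\geq2$.
\end{proof}

\subsection{A link with a second differential}

Now let $\beta=\sigma_1^2\sigma_2^3\sigma_1^2\sigma_2^{-1}$ and $R=\C[x_1,x_2,x_3]$. We omit $q$- and $a$-shifts, and all tensor products of bimodules are over $R$. Put $\alpha_{ij}=x_i-x_j$ and $\Delta=\alpha_{12}\alpha_{13}\alpha_{23}$. Here $\delta_n=\sum_ix_i^n\iota_i$.

For a transposition $s=(ij)$, let $B_{ij}=R\otimes_{R^s}R$, and let $R_s$ be $R$ with its right action twisted by $s$. There are bimodule maps
\[
\mu\colon B_{ij}\to R,\quad f\otimes g\mapsto fg,\qquad\qquad \mu_s\colon B_{ij}\to R_s,\quad f\otimes g\mapsto f\,s(g).
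\]
Their kernels are generated by $\nu=x_i\otimes1-1\otimes x_i$ and $\rho=x_i\otimes1-1\otimes x_j$, respectively. Each of $\nu,\rho$ generates the annihilator of the other, and $\mu(\rho)=\mu_s(\nu)=\alpha_{ij}$. Write $B_i=B_{i,i+1}$ and $s_i=(i,i+1)$. The standard two-strand simplifications \cite{Kh} give
\begin{align*}
F_{\sigma_i^2}\simeq X_i&=\big(R\xrightarrow{\rho}B_i\xrightarrow{\nu}\underline{B_i}\big),\\
F_{\sigma_2^3}\simeq Y&=\big(R\xrightarrow{\rho}B_2\xrightarrow{\nu}B_2\xrightarrow{\rho}\underline{B_2}\big),\\
F_{\sigma_2^{-1}}= Z&=\big(\underline{B_2}\xrightarrow{\mu}R\big),
\end{align*}
where the underlined terms lie in degree zero. A homotopy equivalence of complexes of bimodules induces a map that commutes with $\delta_n$ and is an isomorphism on $E_1$. So we may replace $F_\beta$ by
\[
F=X_1\otimes Y\otimes X_1\otimes Z .
\]
The maps $\mu\colon X_1\to R$, $\mu_{s_2}\colon Y\to R_{s_2}$ and $\mu_{s_2}\colon Z\to R_{s_2}$, defined in degree zero, are chain maps. Their tensor product is a chain map $\varphi\colon F\to R$. We will use it to detect a nonzero class in $E_2$.

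\begin{lemma}\label{lem:image}
If $c\in\HH_1(F^0)$ and $\del c=0$, then $\varphi(\delta_nc)\in\alpha_{23}\cdot(p_n,p_{n+1},p_{n+2})R$.
\end{lemma}

\begin{proof}
Let $M_{ij}\subset\HH_1(R)=\bigoplus_lR\,\theta_l$ consist of the elements $\sum c_l\theta_l$ for which $\alpha_{ij}$ divides $c_i-c_j$. A Koszul cycle $\sum\theta_l\otimes b_l$ for $B_{ij}$ satisfies $\nu(b_i-b_j)=0$, so $b_i-b_j$ is a multiple of $\rho$. Hence
\begin{equation}\label{eq:Mij}
\mu\big(\HH_1(B_{ij})\big)\subset M_{ij}.
\end{equation}
The map $\varphi\colon F^0\to R$ factors through $\mu$ on $B_1\otimes R_{s_2}\otimes R\otimes R_{s_2}\cong B_{12}$. It also factors through $\mu$ on $R\otimes R_{s_2}\otimes B_1\otimes R_{s_2}\cong B_{13}$. So $\varphi(c)\in M_{12}\cap M_{13}$.

For the remaining pair of strands, note that $\varphi$ factors through the chain map $\psi=\mu_{s_2}\otimes\mu_{s_2}\colon Y\otimes Z\to R$. The map $Y\to R_{s_2}$ is a quasi-isomorphism of complexes of bimodules, and the terms of $Z$ are free as left modules. So $\rH^0(Y\otimes Z)=R_{s_2}\otimes\ker\mu$, and $\psi$ maps this onto $\alpha_{23}R$. Choose a homotopy equivalence $e\colon X_2\to Y\otimes Z$. The chain map $\psi e$ vanishes on $\nu B_2$, so it equals $r\mu$ for some $r\in R$. Its image on $\rH^0$ is $rR$, so $rR=\alpha_{23}R$. Since $c$ is a $\del$-cycle, its image in $\HH_1(Y\otimes Z)$ is homologous to an element in the image of $e$. By \eqref{eq:Mij}, $\varphi(c)\in\alpha_{23}M_{23}$.

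As $\alpha_{23}$ is prime to $\alpha_{12}$ and $\alpha_{13}$, we conclude that $\varphi(c)\in\alpha_{23}(M_{12}\cap M_{13}\cap M_{23})$. This intersection is generated over $R$ by the three elements $\sum_lx_l^j\theta_l$, $j=0,1,2$. Indeed, after subtracting multiples of $\sum\theta_l$ and $\sum(x_l-x_1)\theta_l$, any of its elements takes the form $c_3\theta_3$. Then $\alpha_{13}\alpha_{23}$ divides $c_3$, so the element is a multiple of $\sum(x_l-x_1)(x_l-x_2)\theta_l$. Finally, $\delta_n\big(\sum_lx_l^j\theta_l\big)=p_{n+j}$, and $\varphi$ commutes with $\delta_n$.
\end{proof}

Call an element of a bimodule \emph{central} if the two actions of $R$ agree on it.

\begin{lemma}\label{lem:elements}
There are central elements $b\in F^1$ and $u,v\in F^0$ such that, for the differential $d$ of $F$,
\[
du=\alpha_{12}b,\qquad dv=\alpha_{23}b,\qquad \varphi(u)=\Delta,\qquad\varphi(v)=0 .
\]
\end{lemma}

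\begin{proof}
The bimodule $B_{i_1}\otimes\dots\otimes B_{i_r}$ is a commutative ring, generated by $r+1$ copies $x_j^{(0)},\dots,x_j^{(r)}$ of the variables. For $\epsilon\in\{0,1\}^r$, put $w_l=s_{i_1}^{\epsilon_1}\cdots s_{i_l}^{\epsilon_l}$, and let $\ev_\epsilon$ be the ring map to $R$ with $\ev_\epsilon(x_j^{(l)})=w_l(x_j)$. These maps are the tensor products of the maps $\mu$ and $\mu_s$. They are jointly injective, because the bimodule is free and $(\mu,\mu_s)$ is an isomorphism once $\Delta$ is inverted. So an element is central if $\ev_\epsilon$ kills it whenever $w_r\neq1$.

We have $F^1=P:=B_1\otimes B_2\otimes B_1$. We use two summands of $F^0$:
\begin{itemize}
\item $X_1^0\otimes Y^0\otimes X_1^0\otimes Z^0=P\otimes B_2$, on which $d=1\otimes\mu$ and $\varphi=\ev_{0101}$;
\item $X_1^{-1}\otimes Y^0\otimes X_1^0\otimes Z^1=P$, on which $d$ is multiplication by $x_1^{(0)}-x_1^{(1)}$ and $\varphi=0$.
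\end{itemize}
Define $b\in P$ and $u_0,v\in P\otimes B_2$ by
\begin{align*}
b&=\big(x_1^{(0)}-x_2^{(3)}\big)\big(x_2^{(1)}-x_3^{(2)}\big),\\
u_0&=\big(x_1^{(0)}-x_2^{(1)}\big)\big(x_2^{(1)}-x_3^{(4)}\big)\big(x_1^{(2)}-x_2^{(3)}\big),\\
v&=\big(x_1^{(0)}-x_2^{(3)}\big)\big(x_2^{(1)}-x_3^{(2)}\big)\big(x_2^{(3)}-x_3^{(4)}\big).
\end{align*}
Their only nonzero evaluations are
\begin{align*}
\ev_{000}(b)&=\alpha_{12}\alpha_{23}, & \ev_{0000}(u_0)&=\alpha_{12}^2\alpha_{23}, & \ev_{0000}(v)&=\alpha_{12}\alpha_{23}^2,\\
\ev_{101}(b)&=\alpha_{12}\alpha_{13}, & \ev_{0101}(u_0)&=\Delta, & \ev_{1010}(v)&=\Delta .
\end{align*}
So all three are central. Let $u=(u_0,b)$, an element of the sum of the two summands above. Then $\varphi(u)=\Delta$ and $\varphi(v)=0$. The evaluations of $du$ and $dv$ vanish except at $000$ and $101$. There they are
\[
du:\ (\alpha_{12}^2\alpha_{23},\,0)+(0,\,\alpha_{12}^2\alpha_{13}),\qquad\qquad dv:\ (\alpha_{12}\alpha_{23}^2,\,\Delta).
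\]
These are the evaluations of $\alpha_{12}b$ and $\alpha_{23}b$.
\end{proof}

\begin{proof}[Proof (of the second part of Theorem \ref{thm:ss})]
Central elements give classes in $\HH_3$. With $\Theta=\theta_1\theta_2\theta_3$, put $\mathbf u=\Theta\otimes u$, $\mathbf v=\Theta\otimes v$ and $\mathbf b=-\Theta\otimes b$. Then $\del\mathbf u=\alpha_{12}\mathbf b$ and $\del\mathbf v=\alpha_{23}\mathbf b$, and $\del\mathbf b=0$ because $F^2=0$. Write
\[
\delta_n=x_2^nI+f\alpha_{12}\,\iota_1-g\alpha_{23}\,\iota_3,\qquad
I=\iota_1+\iota_2+\iota_3,\quad f=\frac{x_1^n-x_2^n}{x_1-x_2},\quad g=\frac{x_2^n-x_3^n}{x_2-x_3}.
\]
Let $y=I\mathbf b$ and $y'=f\iota_1I\mathbf u-g\iota_3I\mathbf v$. Using $I^2=0$, we find
\[
\del y=0,\qquad \delta_ny=\del y',\qquad \delta_ny'=fg\,\iota_1\iota_3I\,(\alpha_{23}\mathbf u-\alpha_{12}\mathbf v).
\]
Thus $y$ defines a class in $E_2$, and $d_2[y]=-[\delta_ny']$. Since $\iota_1\iota_3I\Theta=\pm1$, Lemma \ref{lem:elements} gives $\varphi(\delta_ny')=\pm\alpha_{23}\,fg\,\Delta$.

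Suppose that $d_2[y]=0$. Then $\delta_ny'=\delta_nc+\del c'$ for some $\del$-cycle $c\in\HH_1(F^0)$ and some $c'\in\HH_0(F^{-1})$. Applying $\varphi$ and Lemma \ref{lem:image}, we get
\begin{equation}\label{eq:false}
fg\,\Delta\in(p_n,p_{n+1},p_{n+2})R .
\end{equation}
The sequence $p_n,p_{n+1},p_{n+2}$ vanishes only at the origin. It is obtained from $x_1^n,x_2^n,x_3^n$ by applying a Vandermonde matrix, whose determinant is $\pm\Delta$. The transformation law for Grothendieck residues \cite[Chapter 5, Section 1]{GrH} therefore gives
\[
\operatorname{Res}\begin{bmatrix}x_2^{n-1}fg\,\Delta\;dx\\ p_n,\ p_{n+1},\ p_{n+2}\end{bmatrix}
=\pm\operatorname{Res}\begin{bmatrix}x_2^{n-1}fg\;dx\\ x_1^n,\ x_2^n,\ x_3^n\end{bmatrix}.
\]
The residue on the right is the coefficient of $x_1^{n-1}x_3^{n-1}$ in $fg$, which is $1$. The residue on the left vanishes by \eqref{eq:false}. This contradiction shows that $d_2[y]\neq0$.
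\end{proof}

\begin{remark}
We do not know whether the spectral sequence collapses at $E_2$ for all two-component links, or for all knots of color at least three.
\end{remark}

\section{Two examples}\label{sec:examples}

\subsection{The trefoil}

In our conventions, the reduced HOMFLYPT homology of the closure $\mathcal T$ of $\sigma_1^3$ has Poincar\'e polynomial $a^2q^{-2}+a^4h^{-1}+a^2q^2h^{-2}$. Theorem \ref{thm:knots} gives
\[
\dim_{q,h}\cH_{-n}(\mathcal T)=\frac{q^n-q^{-n}}{q-q^{-1}}\,\big(q^{2n-2}+q^{4n}h^{-1}+q^{2n+2}h^{-2}\big).
\]
For $n=2$ this is $(q+q^3)+h^{-1}(q^7+q^9)+h^{-2}(q^5+q^7)$. It agrees with the direct computation in \cite[Section 7.3]{QRS}, which is used there to distinguish $\cH_{-2}$ from Khovanov homology.

\subsection{The Hopf link}

By \cite[Section 7.2]{QRS}, the $\gl_{-n}$ homology of the Hopf link consists of one copy of $\cV_n$ and two copies of $\Sym^2\cV_n$. Its dimension is $n(n+2)$, which is not linear in $n$. So for links there can be no factorization of $\cH_{-n}$ as $\cV_n$ tensored with a space independent of $n$, and the restriction to knots in Theorem \ref{thm:knots} is necessary.

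\end{document}
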